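\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\cok}{cok}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ok}{\overline{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\title[Growth of the dimensions of multizeta values]{On the order of growth of the dimensions of multizeta values in positive characteristic}
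\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We remove the $g$-independence hypothesis from the linear independence criterion of Chen and Harada. We then replace their lower bound for the dimension of the span of the multizeta values of weight $w$ and depth $r$ by matching upper and lower bounds, for every $r\geq2$ and every $q=p^f$. For $q>2$ the dimension exceeds an explicit count of indices by a quantity of exact order $w^{r-2+\delta}(\log w)^{(3-f)/2}$, where $\delta\in(2/3,1)$ is explicit and depends only on $p$. For $q=2$ its exact order is $w^{\lfloor(r-1)/2\rfloor}(w^\delta\log w)^{\lfloor r/2\rfloor}$, and $2^\delta$ is the golden ratio. The results also cover alternating multizeta values.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multizeta values in positive characteristic}
Let $q=p^f$ with $p$ prime. Put $A=\F_q[\theta]$, $k=\F_q(\theta)$ and $k_\infty=\F_q((1/\theta))$. We write $\mathbb C_\infty$ for the completion of an algebraic closure of $k_\infty$, and $\ok$ for the algebraic closure of $k$ in it. For $\fs=(s_1,\dots,s_r)\in\Z_{>0}^r$ and $\boldsymbol\epsilon\in(\F_q^\times)^r$, set
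\[
\zeta_A(\fs;\boldsymbol\epsilon)=\sum\frac{\epsilon_1^{\deg a_1}\cdots\epsilon_r^{\deg a_r}}{a_1^{s_1}\cdots a_r^{s_r}}\in k_\infty,
\]
summed over monic $a_i\in A$ with $\deg a_1>\cdots>\deg a_r$. The weight is $s_1+\cdots+s_r$ and the depth is $r$. These are Harada's alternating multizeta values (AMZVs) \cite{H21}. When all $\epsilon_i=1$ they are Thakur's multizeta values (MZVs) \cite{Th04}.

For a subgroup $G\subset\F_q^\times$, let $\cZ_w^r(G)$ be the $k$-span of the values of weight $w$ and depth $r$ with $\boldsymbol\epsilon\in G^r$. We abbreviate $\cZ_w^r=\cZ_w^r(\{1\})$ and $\cZ_w^{1,r}=\cZ_w^1+\cZ_w^r$.

The span of all MZVs of weight $w$ has a known basis, by the work of Ngo Dac \cite{ND21}, Chang--Chen--Mishiba \cite{CCM23} and Im--Kim--Le--Ngo Dac--Pham \cite{IKLNP24}. The last paper also treats AMZVs, and Lai \cite{L26} has shown that the algebra of MZVs is a polynomial algebra. The MZVs in this basis have depth at least $w/q$, so the basis does not describe $\cZ_w^r$ for fixed $r$. In that direction, Chang \cite{C16} gave an algorithm in depth two, and the following bound is known.

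\begin{thm}[\cite{C16} for $r=2$, \cite{CH21} in general]\label{Thm:Known}
For $r\geq2$,
\[
\dim_k\cZ_w^r\geq\Bigl\lfloor\frac{w-1-\lfloor (w-1)/(q-1)\rfloor}{r-1}\Bigr\rfloor .
\]
\end{thm}

This bound is linear in $w$ in every depth, and it is zero for $q=2$. Our purpose is to find the true order of growth.

\subsection{Statement of the main theorems}
For $g=\sum a_it^i\in\mathbb C_\infty((t))$ write $g^{(n)}=\sum a_i^{q^n}t^i$, and let
\[
\Omega(t)=(-\theta)^{-q/(q-1)}\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr),\qquad \tilde\pi=1/\Omega(\theta).
\]
Put $\mathcal R=\ok[t]\otimes_{\F_q[t]}\F_q(t)$, with the Gauss norm $\|\cdot\|$ normalized by $\|\theta\|=q$. A \emph{letter} is a pair $(s,Q)\in\Z_{>0}\times\mathcal R$. A \emph{word} $\fw=(s_1,Q_1)\cdots(s_r,Q_r)$ has index $(s_1,\dots,s_r)$, weight $\sum s_j$, and deformation series
\[
\sL_\fw=\sum_{d_1>\cdots>d_r\geq0}(\Omega^{s_1}Q_1)^{(d_1)}\cdots(\Omega^{s_r}Q_r)^{(d_r)},\qquad\sL_\emptyset=1.
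\]
All words are assumed to satisfy the usual convergence condition: for each $l\leq r$, the product $\prod_{j\leq l}(\|Q_j\|q^{-qs_j/(q-1)})^{q^{d_j}}$ tends to $0$ as $d_1\to\infty$ with $d_1>\cdots>d_l\geq 0$. Up to explicit factors, the numbers $\sL_\fw(\theta)$ include MZVs, AMZVs and Carlitz multiple polylogarithms at algebraic points \cite{AT09,C14,CH21}.

Let $[Q]_s$ be the class of $Q$ in
\[
\mathcal H_s=\mathcal R/\{g^{(1)}-(t-\theta)^sg\mid g\in\mathcal R\}.
\]
This is an $\F_q(t)$-vector space, which we regard as a $k$-vector space through $\F_q(t)\cong k$. The letter $(s,Q)$ is \emph{non-torsion} if $[Q]_s\neq0$. This is the condition that \cite{CH21} imposes on last letters.

\begin{thm}\label{Thm:Criterion}
Let $\fw_0,\dots,\fw_m$ be words of the same weight with pairwise distinct indices. Suppose that each $\fw_i$ has a factorization $\fu_i\mathfrak v_i$ such that
\begin{enumerate}
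\item $\sL_{\fu_i}(\theta)\neq0$, and all letters of $\mathfrak v_i$ are non-torsion;
\item either $\fu_i$ has at most one letter, or the index of $\mathfrak v_i$ is not a final segment of the index of any $\fw_j$ with $j\neq i$.
\end{enumerate}
Then $\sL_{\fw_0}(\theta),\dots,\sL_{\fw_m}(\theta)$ are linearly independent over $\ok$.
\end{thm}

The main theorem of Chen and Harada \cite[Thm.~3.1]{CH21} assumes $g$-independence, which means that no two indices share a proper partial sum. The last entries are then distinct, so their theorem is the case where $\mathfrak v_i$ is the last letter. A $g$-independent family has at most $w$ members. In Theorem~\ref{Thm:Criterion}, any set of indices is allowed if the letters are non-torsion.

To state the result on dimensions, let $\xi\in(0,1)$ be the root of $\xi^{p-1}+\xi^p+\cdots+\xi^{2p-2}=1$, and put
\[
\lambda=\xi^{1-p}=1+\xi+\cdots+\xi^{p-1},\qquad\delta=\log_p\lambda,\qquad
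\Lambda(w)=w^\delta(\log w)^{(3-f)/2}.
\]
The inequality of arithmetic and geometric means gives $\lambda>p\lambda^{-1/2}$, so
\begin{equation}\label{Eq:AMGM}
p^{2/3}<\lambda<p .
\end{equation}
For $p=2$ we have $\lambda=(1+\sqrt5)/2$ and $\delta=0.694\ldots$.

Call a pair $(s,\epsilon)\in\Z_{>0}\times G$ \emph{even} if $(q-1)\mid s$ and $\epsilon=1$. Let $\mathcal N_w^r(G)$ be the number of $(\fs;\boldsymbol\epsilon)$ of weight $w$ and depth $r$, with $\boldsymbol\epsilon\in G^r$, in which no pair $(s_i,\epsilon_i)$ with $i\geq2$ is even. Thus
\[
\mathcal N_w^r(G)=|G|\Bigl(|G|-\frac1{q-1}\Bigr)^{r-1}\frac{w^{r-1}}{(r-1)!}+O(w^{r-2}).
\]
We write $a\asymp b$ if $a/b$ lies between two positive constants.

\begin{thm}\label{Thm:Dimension}
Fix $q$, $G$ and $r\geq2$. The following hold for all large $w$.
\begin{enumerate}
\item If $q>2$, then $\dim_k\cZ_w^r(G)-\mathcal N_w^r(G)\asymp w^{r-2}\Lambda(w)$.
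\item If $q=2$, then $\dim_k\cZ_w^r\asymp w^{\lfloor(r-1)/2\rfloor}\Lambda(w)^{\lfloor r/2\rfloor}$.
\end{enumerate}
The same estimates hold for every space between $\cZ_w^r(G)$ and $\sum_{r'\leq r}\cZ_w^{r'}(G)$, in particular for $\cZ_w^{1,r}$ when $G=\{1\}$.
\end{thm}

The transcendence part of the proof is short. It follows the method of \cite{C14,C16,CPY19,CH21}, which combines the criterion of \cite{ABP04} with vanishing orders at $t=\theta^{q^N}$. Related ways of removing a final letter occur in \cite{ND21,CCM23,L26}. Most of the work goes into showing that the double zeta values of weight $n$ with even second entry contribute a space of dimension $\asymp\Lambda(n)$. The exponent $\delta$ and a factor $(\log n)^{(1-f)/2}$ come from counting integers with prescribed digit sums. The remaining factor $\log n$ is the hardest part of the lower bound.

In \S\ref{Sec:Pre} we prove the transcendence statement and expand the Anderson--Thakur polynomials in a power series ring. In \S\ref{Sec:Estimate} we estimate the dimensions of certain subspaces of that ring. We apply this to depth two in \S\ref{Sec:Two}, and prove the two theorems in \S\ref{Sec:Main}.

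\section{Preliminaries}\label{Sec:Pre}

\subsection{Notations}
Implied constants, and small positive constants $c$, may depend on $q$ and $r$.
\begin{itemize}
\item $\theta_i=\theta^{q^i}$, and $X_i=X^{q^i}$ for a variable $X$.
\item $D_i=\prod_{j=0}^{i-1}(\theta_i-\theta_j)$ and $L_i=\prod_{j=1}^i(\theta-\theta_j)$.
\item $S_d(s)=\sum a^{-s}$ over the monic $a$ of degree $d$, and $S_{<d}(s)=\sum_{i<d}S_i(s)$.
\item $\mathcal E$ is the ring of entire series in $\ok[[t]]$ whose coefficients generate a finite extension of $k_\infty$.
\item $\cO=k[[\varpi]]$, where $\varpi=X-\theta$, and $\cO_\tau=\cO/\varpi^{p^\tau}\cO$.
\item $k[X]_{<B}$ is the space of polynomials of degree less than $B$.
\item $VV'$ is the span of the products of elements of two subspaces, and $V^m=V\cdots V$. We put $V^0=k$, and $V^m=0$ for $m<0$.
\end{itemize}

Let $F\in k(T_1,\dots,T_m)[[\varpi]]$. The \emph{coefficient space} of $F$ in $\cO/\varpi^n\cO$ is the smallest $k$-subspace $V$ such that $F\bmod\varpi^n$ lies in $k(T_1,\dots,T_m)\otimes V$. It contains the Laurent coefficients of $F$ at $k$-rational points, and it does not change if $F$ is multiplied by a nonzero element of $k(T_1,\dots,T_m)$. For a product of functions in disjoint sets of variables, it is the product of their coefficient spaces.

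\subsection{Relations among deformation series}
We have $\Omega^{(-1)}=(t-\theta)\Omega$. If $\fw=\fu(s,Q)$ has all its letters in $\Z_{>0}\times\ok[t]$, then $\sL_\fw\in\mathcal E$ and
\begin{equation}\label{Eq:Difference}
\sL_\fw^{(-1)}=\sL_\fw+(t-\theta)^sQ^{(-1)}\Omega^s\sL_\fu,\qquad
\sL_\fw(\theta_N)=\sL_\fw(\theta)^{q^N};
\end{equation}
see \cite[\S5.3]{C14} and \cite[Prop.~2.3.3]{CPY19}. Since $\Omega^{(d)}(\theta)=1/(\tilde\pi L_d)$, we also have
\begin{equation}\label{Eq:Value}
\sL_\fw(\theta)=\tilde\pi^{-\wt\fw}\sum_{d_1>\cdots>d_r\geq0}\ \prod_jQ_j^{(d_j)}(\theta)L_{d_j}^{-s_j}.
\end{equation}

\begin{thm}[{\cite[Thm.~3.1.1]{ABP04}}]\label{Thm:ABP}
Let $\psi\in\mathcal E^\ell$ satisfy $\psi^{(-1)}=\Phi\psi$, where $\Phi$ is a matrix over $\ok[t]$ whose determinant is a nonzero constant times a power of $t-\theta$. Then every $\ok$-linear relation among the entries of $\psi(\theta)$ is the value at $t=\theta$ of a $\ok[t]$-linear relation among the entries of $\psi$.
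\end{thm}

\begin{lem}\label{Lem:Descent}
Let $x_1,\dots,x_m\in\mathbb C_\infty$. The space of $(R_i)\in\ok(t)^m$ with $\sum R_i(\theta_N)x_i^{q^N}=0$ for all large $N$ is spanned by vectors $(R_i)\in\F_q(t)^m$ with $\sum R_i(\theta)x_i=0$.
\end{lem}

\begin{proof}
Taking $q$-th powers shows that the space is stable under $R\mapsto R^{(1)}$. Its reduced echelon basis is therefore fixed by twisting, and has entries in $\F_q(t)$. For these basis vectors, take $q^N$-th roots.
\end{proof}

\begin{prop}\label{Prop:Cancel}
Let $\fw_i=\fu_i(n_i,Q_i)$ be finitely many words of the same weight $w$, and let $n=\min n_i$.
\begin{enumerate}
\item If the $\sL_{\fw_i}(\theta)$ are linearly independent over $k$, they are so over $\ok$.
\item If $\sum c_i\sL_{\fw_i}(\theta)=0$ with $c_i\in k$, then
\[
\sum_{n_i=n}c_i\,\sL_{\fu_i}(\theta)\otimes[Q_i]_n=0\quad\text{in }\mathbb C_\infty\otimes_k\mathcal H_n.
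\]
\end{enumerate}
\end{prop}

\begin{proof}
After scaling, all letters are polynomial. For each proper prefix $\fu$ of one of the words, including the empty one, put $\psi_\fu=\Omega^{w-\wt\fu}\sL_\fu$. By \eqref{Eq:Difference}, Theorem~\ref{Thm:ABP} applies to the vector formed by the $\psi_\fu$ and any finite set of $\F_q[t]$-linear combinations of the $\sL_{\fw_i}$.

For (1), lift a $\ok$-linear relation to $\sum g_i\sL_{\fw_i}+\sum g_\fu\psi_\fu=0$. The $\psi_\fu$ vanish at $\theta_N$ for $N\geq1$. So \eqref{Eq:Difference} and Lemma~\ref{Lem:Descent} give $g_i=0$.

For (2), we may assume $c_i=a_i(\theta)$ with $a_i\in\F_q[t]$. Theorem~\ref{Thm:ABP} gives $\sum a_i\sL_{\fw_i}=\sum g_\fu\psi_\fu$ with $g_\fu\in\ok(t)$. Subtract this identity from its $(-1)$-fold twist. We obtain $\sum R_\fu\psi_\fu=0$ with $R_\fu\in\ok(t)$. For $\fu$ of the largest weight $w-n$,
\[
R_\fu=(t-\theta)^n(g_\fu-P_\fu)^{(-1)}-g_\fu,\qquad P_\fu=\sum_{\fu_i=\fu}a_iQ_i .
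\]
Dividing by $\Omega^n$ and evaluating at $\theta_N$ for large $N$ gives
\[
\sum_{\wt\fu=w-n}R_\fu(\theta_N)\sL_\fu(\theta)^{q^N}=0.
\]
Let $\chi:\mathbb C_\infty\to k\cong\F_q(t)$ be $k$-linear. By Lemma~\ref{Lem:Descent}, $\sum\chi(\sL_\fu(\theta))R_\fu=0$, the sum being over the same $\fu$. Hence $P=\sum\chi(\sL_\fu(\theta))P_\fu$ has the form $(t-\theta)^ng-g^{(1)}$ with $g\in\ok(t)$.

If $g$ had a pole at some $x\notin\overline{\F}_q$, this equation would give it a pole at $x^q$, and then infinitely many poles. So $g\in\mathcal R$ and $[P]_n=0$. Since $\chi$ is arbitrary, (2) follows.
\end{proof}

\subsection{Anderson--Thakur polynomials and their expansions}\label{Sec:AT}
Put $\mathsf e(X,y)=\sum_{i\geq0}D_i^{-1}\prod_{j=1}^i(\theta_i-X_j)\,y^{q^i}$. Define $z_s,\bar z_s\in k[X]$ by
\[
\frac1{1-\mathsf e(X,y)}=\sum_{s\geq1}z_sy^{s-1},\qquad
\frac1{\mathsf e(X,y)}=\frac1y+\sum_{s\geq1}\bar z_sy^{s-1}.
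\]
The $z_s$ are the polynomials of \cite{AT90}, up to normalization and the names of the variables. We have $\bar z_s=0$ unless $(q-1)\mid s$, and
\begin{equation}\label{Eq:Degrees}
\deg z_s\leq(s-1)q/(q-1),\qquad\deg\bar z_s\leq sq/(q-1).
\end{equation}
We give $z_s$ and $\bar z_s$ the weight $s$.

We shall expand these polynomials in $\cO$. Taylor expansions of this kind were studied in \cite{CGM21} and \cite{M21}, and the identity $E_0(1)=1$ below appears in \cite{M21}. For $i\geq0$, with $j$ running over $i,i+f,i+2f,\dots$, write
\[
\Pi_i(T)=\prod_j\frac{T-X^{p^j}}{T-\theta^{p^j}}=1+\sum_j\frac{g_{i,j}}{T-\theta^{p^j}}\in k(T)[[\varpi]].
\]
Let $V_i$ be the span of $1$ and the $g_{i,j}$. Its image in any $\cO_\tau$ is the coefficient space of $\Pi_i$. The residue $g_{i,j}$ is $\varpi^{p^j}$ times a unit, and
\begin{equation}\label{Eq:g}
g_{i,j}^p=g_{i+1,j+1},\qquad
g_{i,j}=\frac{\theta^{p^j}-X^{p^i}}{\theta^{p^j}-\theta^{p^i}}\,g_{i+f,j}\quad(j>i).
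\end{equation}
In every $\cO_\tau$ we have
\begin{equation}\label{Eq:V}
V_i\subset V_{i+f}+X^{p^i}V_{i+f},\qquad V_{i+1}=\operatorname{Span}_k\{v^p\mid v\in V_i\}.
\end{equation}

For $d\geq0$ let $\Phi_d=\Pi_{f(d+1)}(T)/\prod_{j=0}^d(T-\theta_j)$, and let $\gamma_{d,i}$ be its residue at $T=\theta_i$. Put
\[
u_d=\gamma_{d,0},\qquad E_d(x)=\sum_{i\geq0}\gamma_{d,i}x^{q^i}\in k[x][[\varpi^{q^{d+1}}]],\qquad F_d=u_d/E_d .
\]
Then $u_d\equiv1/L_d\pmod\varpi$, and $E_d(\theta^d)=1$ by the residue theorem. We have $\Phi_d=(T-X_{d+1})\Phi_{d+1}$, and raising the coefficients of $\Phi_d$ to the $q$-th power gives $(T-\theta)\Phi_{d+1}$. Hence
\begin{equation}\label{Eq:gamma}
\gamma_{d,i}=(\theta_i-X_{d+1})\gamma_{d+1,i},\qquad\gamma_{d,i-1}^q=(\theta_i-\theta)\gamma_{d+1,i}.
\end{equation}
It follows that $E_d(x)=\mathsf e(X_d,u_dx)$ and
\begin{equation}\label{Eq:E}
u_d=(\theta-X_{d+1})u_{d+1},\qquad E_d-E_d^q=(\theta-X_{d+1})E_{d+1}.
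\end{equation}
For $P\in k[X]$, considered in weight $n$, write $P_{[d]}=u_d^nP(X_d)\in\cO$. Then
\begin{equation}\label{Eq:F}
F_d(x)=\frac1x+\sum_s(\bar z_s)_{[d]}x^{s-1},\qquad-F_d(x-\theta^d)=\sum_s(z_s)_{[d]}x^{s-1}.
\end{equation}
Put $\beta_s=(\bar z_s)_{[0]}$. Since $\gamma_{0,i}\in\varpi^{q^i}\cO$ for $i\geq1$, we have $\beta_s\in\varpi^s\cO$.

\begin{lem}\label{Lem:Expansion}
The element $(z_s)_{[d]}-S_d(s)$ is a convergent $k$-linear combination of the $\beta_{s'}$ with $s'\geq s$. If $(q-1)\mid s$, the same holds for $(\bar z_s)_{[d]}-S_{<d}(s)$, and there only $s'>s$ occur when $d\geq1$. In particular $z_s(\theta_d)=L_d^sS_d(s)$, and $\bar z_s(\theta_d)=L_d^sS_{<d}(s)$ if $(q-1)\mid s$.
\end{lem}

\begin{proof}
From \eqref{Eq:E} and $1/(y-y^q)=\sum_{a\in\F_q}1/(y-a)$ we get $F_{d+1}(x)=\sum_{a\in\F_q}F_d(x-a\theta^d)$. So $F_d(x)=\sum F_0(x-a)$, summed over all $a\in A$ with $\deg a<d$. Insert $F_0=1/x+\sum\beta_sx^{s-1}$ and compare coefficients in \eqref{Eq:F}. The coefficient of $\beta_s$ in $(\bar z_s)_{[d]}$ is $q^d$. The last assertion follows by reduction modulo $\varpi$.
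\end{proof}

\section{A dimension estimate in truncated power series rings}\label{Sec:Estimate}

\subsection{Statement and first bounds}
The coordinates of $\bm\in\Z^f$ and the unit vectors $\be_i$ are indexed modulo $f$. Put $|\bm|=\sum m_i$, $\|\bm\|=\sum|m_i|$ and $\one=(1,\dots,1)$. Define
\[
\bV_\mu^\bm=\prod_{i=\mu}^{\mu+f-1}V_i^{m_i},\qquad
R_\tau(B,\bm)=\dim_k\bigl(\text{image of }k[X]_{<B}\bV_0^\bm\text{ in }\cO_\tau\bigr).
\]
The function $R_\tau(B,\bm)$ is subadditive in the integer $B\geq0$. Taking $p^\mu$-th powers shows that
\begin{equation}\label{Eq:Shift}
k[X^{p^\mu}]_{<B}\bV_\mu^\bm\ \text{ has dimension }R_\tau(B,\bm')\text{ in }\cO_{\tau+\mu},
\end{equation}
where $m_i'=m_{i+\mu}$ and the degree is counted in $X^{p^\mu}$.

\begin{prop}\label{Prop:Estimate}
For fixed integers $C\geq0$ and $C'$, and $N\to\infty$,
\[
\sum_{J=0}^NR_{f(N-J)}\bigl(J+C,((p-1)J+C')\one\bigr)\asymp N^{(3-f)/2}\lambda^{fN}\asymp\Lambda(q^N).
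\]
\end{prop}

Let $b,b_0,b_1,\dots$ be independent random digits, each equal to $j\in\{0,\dots,p-1\}$ with probability $\xi^j/\lambda$. Put
\[
\rho=\E b,\qquad\alpha=\frac{\rho}{\lambda-1},\qquad\bs_\tau=\sum_{j<\tau}b_j\be_j,\qquad
R_\tau^*(B,\bm)=\lambda^{-\tau}\xi^{|\bm|}R_\tau(B,\bm).
\]
We use two standard facts. By the local limit theorem, a sum of $n$ digits takes each value with probability $\ll(n+1)^{-1/2}$. For large $n$ it takes each integer value within $O(\sqrt n)$ of $\rho n$ with probability $\gg n^{-1/2}$. By the Azuma--Hoeffding inequality, a sum of martingale differences bounded by constants $c_i$ has absolute value at least $y$ with probability at most $2\exp(-y^2/(2\sum c_i^2))$.

\begin{lem}\label{Lem:First}
We have
\begin{align}
R^*_\tau(B,\bm)&\ll(B+\tau)\sum_{\bv\in\Z^f}\exp(-c\|\bv\|)\Pr(\bs_\tau=\bm-\bv),\label{Eq:Upper}\\
R^*_{\tau+1}(B,\bm)&\geq\E\,R^*_\tau(B,\bm-b_\tau\be_\tau).\label{Eq:Top}
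\end{align}
\end{lem}

\begin{proof}
Write $g_j=g_{i,j}$, where $0\leq i<f$ and $i\equiv j\pmod f$. By \eqref{Eq:g}, $g_j^p$ is either $g_{j+1}$ or a constant times $g_{j+1}/(\theta^{p^{j+1}}-X)$. In a monomial generator of $\bV_0^\bm$, delete the factors $1$ and apply this rule as long as possible.

In $\cO_\tau$ the result is $0$ or a rational multiple of some $\prod_{j<\tau}g_j^{n_j}$ with all $n_j<p$. Write $\sum n_j\be_j=\bm-\bv$. The vector $\bv$ is a sum of vectors $\be_i$ and $p\be_i-\be_{i+1}$. So $\|\bv\|\leq3|\bv|$, and the rule was applied at most $|\bv|$ times. After multiplication by $k[X]_{<B}$, the rational multipliers of a given product $\prod g_j^{n_j}$ therefore lie in a space of dimension at most $B+\tau|\bv|$. The number of products with a given $\bv$ is $\lambda^\tau\xi^{|\bv|-|\bm|}\Pr(\bs_\tau=\bm-\bv)$. This proves \eqref{Eq:Upper}.

For $0\leq n<p$, multiplication by $g_\tau^n$ maps $\bV_0^{\bm-n\be_\tau}$ into $\bV_0^\bm$. It also identifies $\cO_\tau$ with $\varpi^{np^\tau}\cO/\varpi^{(n+1)p^\tau}\cO$. Adding the dimensions in these $p$ graded pieces gives \eqref{Eq:Top}.
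\end{proof}

\subsection{A map between truncated polynomial algebras}
Let $\mathsf T_n=k[y_0,\dots,y_n]/(y_0^p,\dots,y_n^p)$, with homogeneous parts $\mathsf T_n^m$. For $n\geq1$, define a $k[Y]$-algebra map $\mathsf T_n[Y]\to\mathsf T_{n-1}[Y]$ by $y_i\mapsto y_{i-1}-Yy_i$, where $y_{-1}=y_n=0$ in the target. This map describes the effect of multiplication by $T-Y$ on the coefficients of a polynomial in $T$. For an integer $B\geq0$, let $\cok(n,m,B)$ be the dimension of the cokernel of
\begin{equation}\label{Eq:Map}
k[Y]_{<B}\otimes\mathsf T_n^m\longrightarrow k[Y]_{<B+m}\otimes\mathsf T_{n-1}^m .
\end{equation}

\begin{lem}\label{Lem:Coker}
The function $\cok(n,m,B)$ is nonincreasing in $B$ and is at most $pn\dim\mathsf T_n^m$. For $B\geq\alpha n$,
\[
\sum_m\xi^m\cok(n,m,B)\ll n\lambda^n\exp\bigl(-c(B-\alpha n)^2/n\bigr).
\]
\end{lem}

\begin{proof}
The map \eqref{Eq:Map} is surjective on top coefficients in $Y$, which gives monotonicity. The value at $B=0$ is $m\dim\mathsf T_{n-1}^m\leq pn\dim\mathsf T_n^m$.

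We now bound the kernel. Over $k(Y)$ it is the ideal generated by $\eta_n=\sum_{i\leq n}y_iY^i$. An element of this ideal vanishes under the substitution $y_n=-\eta_{n-1}/Y^n$. Hence, if it is a polynomial in $Y$, its leading coefficient is divisible by $y_n$.

For $1\leq j<p$, let $\mathcal K_n(B,j)$ consist of the polynomials of degree less than $B$ in this ideal whose coefficient of $Y^{B-1}$ is divisible by $y_n^j$. The direct sum over $m$ of the kernels of \eqref{Eq:Map} is $\mathcal K_n(B,1)$.

Let $0\leq b<p$ and $P=\sum_{i\geq b}P_iy_n^i\in\mathcal K_n(B,j)$, with $P_i\in\mathsf T_{n-1}[Y]$. Put $\eta=\eta_{n-1}/Y^{n-1}=y_{n-1}+O(1/Y)$. The substitution gives
\[
P_b\eta^b=\sum_{i>b}\pm P_i\eta^iY^{b-i}.
\]
As $k(Y)\otimes\mathsf T_{n-1}$ is free over $k(Y)[\eta]/(\eta^p)$, we get $P_b\in(\eta_{n-1})$. We have $\deg P_i<B$ for $i\geq j$ and $\deg P_i<B-1$ for $i<j$. So, unless $b=j-1$, the coefficient of $P_b$ in its highest permitted degree is killed by $y_{n-1}^b$. Therefore $P_b\in\mathcal K_{n-1}(B-d,j')$, where
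\[
(d,j')=\begin{cases}(0,p-b)&\text{if }b\geq j,\\(1,1)&\text{if }b=j-1,\\(1,p-b)&\text{if }0<b<j-1,\\(2,1)&\text{if }0=b<j-1.\end{cases}
\]
Finally, $\mathcal K_0(B,j)$ is the sum over $0<b<p$ of the spaces $y_0^bk[Y]_{<B-d}$, with $d=1$ if $b<j$ and $d=0$ otherwise.

Start from $j=1$ and apply the displayed rule to $n$ random digits. Then apply the rule for $\mathcal K_0$ to one more digit, conditioned to be nonzero. Let $D$ be the sum of the $n+1$ numbers $d$. Filtering by the powers of $y_n,y_{n-1},\dots$ in turn gives
\[
\sum_m\xi^m\dim\ker\eqref{Eq:Map}\leq\lambda^n(\lambda-1)\,\E\max(B-D,0).
\]

Put $\phi(j)=\Pr(b<j\mid b\neq0)=(1-\xi^{j-1})/(1-\xi^{p-1})$ for $1\leq j\leq p$. The displayed rule gives
\[
\E(d+\phi(j'))=\E\phi(p-b)+\bigl(\Pr(b<j)-\Pr(b=j-1)\phi(p-j+1)\bigr).
\]
The first term equals $\sum_{i<p}i\xi^i/(\lambda(\lambda-1))=\alpha$. The bracket equals $\phi(j)$, because
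\[
(1-\xi^j)(1-\xi^{p-1})-(1-\xi)(\xi^{j-1}-\xi^{p-1})=(1-\xi^p)(1-\xi^{j-1}).
\]
As $\phi(1)=0$, it follows that $D-\alpha n$ is a sum of $n+1$ bounded martingale differences.

With the weights $\xi^m$, the target of \eqref{Eq:Map} has total dimension $\lambda^n(B+\rho n)$ and the source has $\lambda^{n+1}B$. The difference is $\lambda^n(\lambda-1)\E(D-B)$. Hence
\[
\sum_m\xi^m\cok(n,m,B)\leq\lambda^n(\lambda-1)\,\E\max(D-B,0).
\]
Since $D\leq2n+1$, the Azuma--Hoeffding inequality finishes the proof.
\end{proof}

\subsection{The lower bound}
We next show that the factor $B+\tau$ in \eqref{Eq:Upper} is attained on average when $B=\tau$.

\begin{prop}\label{Prop:Average}
As $\tau\to\infty$, we have $\sum_\bm R^*_\tau(\tau,\bm)\gg\tau$.
\end{prop}

\begin{proof}
We alternate two operations. One removes the highest digit, as in \eqref{Eq:Top}. The other replaces $\bV_\mu$ by $\bV_{\mu+1}$, using Lemma~\ref{Lem:Coker}. That lemma only holds modulo $p$-th powers, so we carry along further spaces which absorb them.

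\smallskip\noindent\emph{Step 1: the schedule.}
Put $\kappa=\lambda/p<1$. Let $\ell_*$ be a large constant, on which the implied constants in Steps 1--5 do not depend. Given $\tau_0\geq\ell_*$, define $\ell_0=\tau_0$ and $\ell_{\mu+1}=\lfloor\kappa\ell_\mu-\ell_\mu^{3/4}\rfloor$, stopping at the last index $K$ with $\ell_K\geq\ell_*$. Put $\tau_\mu=\ell_\mu+\mu$. Since $\ell_\mu\geq\kappa^{\mu-K}\ell_*$, the sum $\sum\ell_\mu^{-1/4}$ is small, and
\begin{equation}\label{Eq:Schedule}
\ell_\mu\asymp\kappa^\mu\tau_0,\qquad\ell_\mu>2(K-\mu),\qquad\ell_K\ll\ell_* .
\end{equation}

\smallskip\noindent\emph{Step 2: systems.}
For real $d>0$ put
\[
\cV(\nu,\bm,d)=k[X]_{<B}\bV_\nu^\bm,\qquad B=d+\sum_{i=\nu}^{\nu+f-1}\frac{m_ip^i}{q-1}.
\]
If $X$ is given degree $1$ and a factor from $V_i$ is given degree $-p^i/(q-1)$, the condition is that the total degree be less than $d$. Neither rule in \eqref{Eq:V} increases this degree. Hence $\cV(\nu,\bm,d)\subset\cV(\nu+1,\bm,d)$. For the same reason, a product in $\cV(\nu+1,\bm,d)$ with $p$ equal factors from some $V_i$ lies in $\cV(\nu+2,\bm+\mathbf c_i,d)$, where $\mathbf c_i=\be_{i+1}-p\be_i$.

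Let $\mathcal C_e$ be the set of sums of $e$ of the vectors $\mathbf c_i$, with repetitions allowed. It has at most $(e+1)^f$ elements, and $\xi^{-|\mathbf c|}=\lambda^{-e}$ for $\mathbf c\in\mathcal C_e$.

A \emph{system} of level $\mu$ and length $\tau$ consists of real numbers $d_e>0$ and polynomials $h_e\in k[X]$, for $0\leq e\leq K-\mu$. We require that $h_e(\theta)\neq0$, that $h_e\mid h_{e+1}$, and that $d_e-\deg h_e$ be nondecreasing in $e$. Its \emph{mass} is
\[
\lambda^{-\tau}\sum_{\bm\in\Z^f}\xi^{|\bm|}\dim\mathcal M(\bm),\qquad
\mathcal M(\bm)=\sum_{e=0}^{K-\mu}\sum_{\mathbf c\in\mathcal C_e}h_e^{-1}\cV(\mu+2e,\bm+\mathbf c,d_e),
\]
the dimensions being taken in $\cO_\tau$. The requirements ensure that
\begin{equation}\label{Eq:Nested}
h_e^{-1}\cV(\nu,\bm,d_e)\subset h_{e+1}^{-1}\cV(\nu,\bm,d_{e+1}).
\end{equation}

\smallskip\noindent\emph{Step 3: removing a digit.}
Let $\langle\nu,j\rangle$ be the least integer $\geq\nu$ that is congruent to $j$ modulo $f$. Suppose that $j=\tau-1\geq\mu+2(K-\mu)$. For $0\leq b<p$, define data of level $\mu$ and length $\tau-1$ by
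\[
d_e'=d_e+\frac{b\,p^{\langle\mu+2e,j\rangle}}{q-1},\qquad
h_e'=h_e\prod_{\substack{\mu\leq i<\mu+2e\\ i\equiv j\ (f)}}(\theta^{p^j}-X^{p^i})^b .
\]
This is a system, since $d_e-\deg h_e$ changes by an amount independent of $e$. By \eqref{Eq:g}, its spaces satisfy $g_{\langle\mu,j\rangle,j}^b\,\mathcal M'(\bm-b\be_j)\subset\mathcal M(\bm)$. As in \eqref{Eq:Top}, the old mass is at least the expected new mass, when $b=b_j$ is a random digit.

\smallskip\noindent\emph{Step 4: raising the level.}
Suppose that $\mu<K$ and $\tau=\tau_\mu$. Keep $d_e$ and $h_e$ for $e<K-\mu$, and regard them as a system of level $\mu+1$ and length $\tau$. We bound the increase in mass.

Fix $e<K-\mu$, and put $\nu=\mu+2e$ and $n=n_{\mu,e}=\lceil(\ell_\mu-2e)/f\rceil\geq1$. In $\cO_\tau$, let $\mathcal Q_e(\bm)$ be the quotient of $\cV(\nu+1,\bm,d_e)$ by $\cV(\nu,\bm,d_e)$ and by the products with $p$ equal factors. By Step 2 and \eqref{Eq:Nested}, the subspaces we divide by are accounted for in the old system. So the mass increases by at most
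\[
\sum_e(e+1)^f\lambda^{-e}\Delta_e,\qquad\Delta_e=\lambda^{-\tau}\sum_\bm\xi^{|\bm|}\dim\mathcal Q_e(\bm).
\]

In $\cO_\tau$, each $V_i$ is spanned by the coefficients of $\prod(T-X^{p^j})$, taken over $i\leq j<\tau$ with $j\equiv i\pmod f$. This gives $n+1$ generators for $V_\nu$ and $n$ for $V_{\nu+f}$, related as in \eqref{Eq:Map} with $Y=X^{p^\nu}$. It gives $\tau-\nu+f$ generators in all for $V_\nu,\dots,V_{\nu+f-1}$.

Let $B$ be the degree bound in $\cV(\nu,\bm,d_e)$, and split $k[X]_{<B}$ as $\bigoplus_{0\leq i<p^\nu}X^ik[Y]_{<B_i}$ with integers $B_i\geq\lfloor B/p^\nu\rfloor$. Then $\dim\mathcal Q_e(\bm)$ is at most $p^\nu\cok(n,m_\nu,\lfloor B/p^\nu\rfloor)$ times the number of monomials in the generators of $V_{\nu+1},\dots,V_{\nu+f-1}$ that have the prescribed degrees and all exponents less than $p$.

Let $B^*\geq\alpha n$ be an integer. Apply the last bound of Lemma~\ref{Lem:Coker} to the terms with $B\geq p^\nu B^*$, and the bound $pn\dim\mathsf T_n^m$ to the others. This gives
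\begin{equation}\label{Eq:Loss}
\Delta_e\ll\kappa^{-\nu}n\Bigl(\exp\bigl(-c(B^*-\alpha n)^2/n\bigr)+\Pr(B_{\mu,e}<p^\nu B^*)\Bigr),
\end{equation}
where
\[
B_{\mu,e}=d_e+\sum_{\nu\leq j<\tau_\mu}\frac{b_j\,p^{\langle\nu,j\rangle}}{q-1}.
\]
Here the exponents of the generators are viewed as random digits. We have omitted $f$ of them from $B_{\mu,e}$, which can only increase the probability.

\smallskip\noindent\emph{Step 5: the iteration.}
Start at level $0$ and length $\tau_0$, with $h_e=1$ and $d_e=p^{2e}(\alpha+1)\tau_0$. For $\mu=0,\dots,K-1$, raise the level to $\mu+1$ and then remove random digits until the length is $\tau_{\mu+1}$. At level $K$, go on removing digits until the length is $K$. These operations are permitted by \eqref{Eq:Schedule}.

The $d_e$ now depend on the removed digits. By the formula in Step 3,
\[
B_{\mu+1,e}-B_{\mu,e}=p^\nu\sum_{\substack{\nu<j<\tau_\mu\\ j\equiv\nu\ (f)}}b_j-\frac{p^\nu b_\nu}{q-1}.
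\]
So $\bar B_{\mu,e}=p^{-\nu}\E B_{\mu,e}$ satisfies $p\bar B_{\mu+1,e}\geq\bar B_{\mu,e}+\rho(n_{\mu,e}-2)$. We also have $\alpha+\rho=\alpha\lambda$ and $n_{\mu+1,e}\leq\kappa n_{\mu,e}-\ell_\mu^{3/4}/f+1$. For large $\ell_*$, induction on $\mu$ therefore gives
\[
\bar B_{\mu,e}\geq\alpha n_{\mu,e}+2c_1\ell_\mu^{3/4}
\]
with a constant $c_1>0$.

The variable $p^{-\nu}B_{\mu,e}$ is a constant plus a linear form in independent digits. The sum of the squares of its coefficients is $\ll\sum_{i\leq\mu}p^{2(i-\mu)}\ell_i\ll\ell_\mu$. Take $B^*=\lceil\alpha n_{\mu,e}+c_1\ell_\mu^{3/4}\rceil$. By the Azuma--Hoeffding inequality and \eqref{Eq:Schedule}, the expectation of \eqref{Eq:Loss} is $\ll\kappa^{-2e}\tau_0\exp(-c\sqrt{\ell_\mu})$. By \eqref{Eq:AMGM},
\begin{equation}\label{Eq:Series}
\sum_{e\geq0}(e+1)^f\lambda^{-e}\kappa^{-2e}=\sum_{e\geq0}(e+1)^f(p^2/\lambda^3)^e<\infty .
\end{equation}
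So the total expected increase in mass is $\ll\tau_0\exp(-c\sqrt{\ell_*})$.

With probability $1-1/\lambda$ the last digit removed is nonzero, and then $d_0\geq p^K/(q-1)$. In that case $\mathcal M(\mathbf 0)=h_0^{-1}k[X]_{<d_0}$ has dimension $\gg p^K$ in $\cO_K$. The expected final mass is thus $\gg\kappa^{-K}\gg\tau_0/\ell_*$. We now fix $\ell_*$ large enough, and conclude that the initial mass is $\gg\tau_0$.

\smallskip\noindent\emph{Step 6: conclusion.}
By \eqref{Eq:Shift}, the initial mass is at most
\[
\sum_{e=0}^K(e+1)^f(p^2/\lambda^3)^e\sum_{\bm\geq\mathbf 0}R^*_{\tau_0-2e}\bigl(\lceil(\alpha+1)\tau_0\rceil+|\bm|,\bm\bigr).
\]
By \eqref{Eq:Upper}, the terms with $|\bm|>p\tau_0$ contribute $O(1)$ to the inner sum. By subadditivity and \eqref{Eq:Top}, the other terms contribute $\ll\sum_\bm R^*_{\tau_0}(\tau_0,\bm)$. The proposition follows from \eqref{Eq:Series}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Estimate}]
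Put $n=N-J$ and $\bm_J=((p-1)J+C')\one$. Since $\lambda^{fn}\xi^{-|\bm_J|}\asymp\lambda^{fN}$, we must show that $\sum_JR^*_{fn}(J+C,\bm_J)\asymp N^{(3-f)/2}$.

For the upper bound, fix $\bv$ in \eqref{Eq:Upper}. Consider the event that the first coordinates of $\bs_{fn}$ and $\bm_J-\bv$ agree. These events are disjoint for distinct $J$, and can occur only if $N\ll(n+1)(1+\|\bv\|)$. The other $f-1$ coordinates are independent of the first, and they agree with probability $\ll(n+1)^{(1-f)/2}$. Hence
\[
\sum_J\Pr(\bs_{fn}=\bm_J-\bv)\ll(1+\|\bv\|)^fN^{(1-f)/2}.
\]
Summing over $\bv$ gives the upper bound.

For the lower bound, consider the $\gg\sqrt N$ values of $J$ with $|(p-1)J-\rho n|\leq\sqrt N$. For these, $J\asymp n\asymp N$. Put $\tau=f\lfloor n/2\rfloor$. By Proposition~\ref{Prop:Average}, $\sum_\bm R^*_\tau(\tau,\bm)\gg N$. By \eqref{Eq:Upper} and Chebyshev's inequality, this remains true if $\bm$ is restricted to lie within a large constant times $\sqrt N$ of $\E\bs_\tau$. Now \eqref{Eq:Top} and the local limit theorem give
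\[
R^*_{fn}(\tau,\bm_J)\geq\sum_\bm R^*_\tau(\tau,\bm)\Pr(\bs_{fn}-\bs_\tau=\bm_J-\bm)\gg N^{1-f/2}.
\]
By subadditivity we may replace the degree bound $\tau$ by $J$. Summing over $J$ gives the lower bound.
\end{proof}

\section{Polynomials of depth two}\label{Sec:Two}

\subsection{A telescoping formula and the upper bound}
Fix $d\geq0$. For $J\geq0$ put
\[
F^{[J]}=F_d^{q^J}\prod_{l=0}^{J-1}F_{d+J-l}^{-(q-1)q^l}\in k(x)[[\varpi^{q^{d+J+1}}]],
\]
so that $F^{[0]}=F_d$. For a given $J$, write $Z=X_{d+J+1}$ and $\psi_l=E_{d+J-l}^{q^l}$ for $0\leq l\leq J$. Then
\[
F^{[J]}=c_J\frac{(\psi_0\cdots\psi_{J-1})^{q-1}}{\psi_J},\qquad
c_J=u_d^{q^J}\prod_{l<J}u_{d+J-l}^{-(q-1)q^l}\in\cO^\times .
\]
The elements $\theta_l-Z$ with $l\leq J$ are units, and \eqref{Eq:E} gives
\begin{equation}\label{Eq:psi}
\psi_l-\psi_l^q=(\theta_l-Z)E_{d+J+1-l}^{q^l}.
\end{equation}
For $l\geq1$ the last factor is $\psi_{l-1}^q$. Multiplying these relations for the indices $l+1,\dots,J$, we find
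\begin{equation}\label{Eq:psiF}
\psi_lF^{[J]}=c_J\prod_{i<l}\psi_i^{q-1}\prod_{l<i\leq J}\frac{1-\psi_i^{q-1}}{\theta_i-Z}.
\end{equation}
Also $F_j=F_{j+1}(1-E_j^{q-1})$, so $F^{[J+1]}=F^{[J]}\prod_{l\leq J}(1-\psi_l^{q-1})^{q-1}$. Expand this product telescopically, and use \eqref{Eq:psiF} and $(1-y)^{q-1}=\sum_{j<q}y^j$. The result is
\begin{equation}\label{Eq:Telescope}
F^{[J+1]}-F^{[J]}=c_J\sum_{l=0}^J\ \prod_{i<l}\psi_i^{q-1}\Bigl(\sum_{j=1}^{q-1}\psi_l^{j(q-1)-1}\Bigr)\prod_{l<i\leq J}\frac{1-\psi_i^{q(q-1)}}{\theta_i-Z}.
\end{equation}

\begin{prop}\label{Prop:UpperTwo}
Let $U_n\subset k[X]$ be the span of the $z_az_s$ and $z_a\bar z_s$ with $a+s=n$. Then $\dim U_n\ll\Lambda(n)$.
\end{prop}

\begin{proof}
Let $N$ be minimal with $q^N\geq n$. We first bound the coefficient space of $F_d$ in $\cO_{fN}$. It is $k$ if $d\geq N-1$.

Otherwise let $J\leq N-d-2$ and $\nu=f(d+J+2)$. The coefficients of $\psi_l$ lie in $V_{\nu-f}$. By \eqref{Eq:V}, those of $\psi_l^{q-1}$ lie in $k[Z]_{<q}\bV_\nu^{(p-1)\one}$, and those of $\psi_l^{q(q-1)}$ lie in $\bV_\nu^{(p-1)\one}$. After multiplication by the unit $c_J^{-1}\prod_{i=1}^J(\theta_i-Z)$, the coefficients of \eqref{Eq:Telescope} thus lie in $k[Z]_{<q(J+q)}\bV_\nu^{((p-1)J+q^2)\one}$. By \eqref{Eq:Shift}, this space has dimension at most
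\[
qR_{f(N-d-2-J)}\bigl(J+q,((p-1)J+q^2)\one\bigr).
\]
The coefficient space of $F^{[N-d-1]}$ is $k$. By Proposition~\ref{Prop:Estimate}, that of $F_d$ has dimension $\ll\Lambda(q^{N-d})$.

By Lemma~\ref{Lem:Expansion}, $(z_s)_{[d]}$ and $(\bar z_s)_{[d]}$ are constant modulo $\varpi^s$. Modulo $\varpi^n$, a product of two such elements of total weight $n$ is therefore a $k$-linear combination of $1$ and the two factors. By \eqref{Eq:F}, the map $P\mapsto P_{[d]}\bmod\varpi^n$ sends $U_n$ into the coefficient space of $F_d$.

If $P\in U_n$ is killed by these maps for $0\leq d\leq N+1$, it vanishes at each such $\theta_d$ to order at least $\lceil n/q^d\rceil$. These orders add up to at least $nq/(q-1)$, so $P=0$ by \eqref{Eq:Degrees}. Summing the bounds over $d$ gives the proposition.
\end{proof}

\subsection{The lower bound}
Let $W(n)$ be the dimension of the span of all the $\beta_s$ in $\cO/\varpi^n\cO$.

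\begin{prop}\label{Prop:LowerTwo}
As $n\to\infty$, we have $W(n)\gg\Lambda(n)$.
\end{prop}

\begin{proof}
We use the preceding formulas with $d=0$. Since $W$ is nondecreasing, it suffices to treat $n=q^N$.

\smallskip\noindent\emph{Step 1: a filtration.}
Let $\mathcal W^J$ be the span of the $\beta_s$ for which the base $q$ digit sum of $s-1$ is at least $(q-1)J$. We have $j(q-1)-1=(j-1)q+(q-1-j)$. Hence every exponent of $x$ in \eqref{Eq:Telescope} has base $q$ digit sum less than $(q-1)(J+1)$.

Each generator $\beta_s$ of $\mathcal W^J$ is therefore the coefficient of $x^{s-1}$ in $F^{[J]}$. In particular $\mathcal W^J\subset k[[Z-\theta_{J+1}]]$, where $Z=X_{J+1}$. The derivation $\partial=d/dZ$ of this ring kills $\mathcal W^{J+1}$, and it kills $\varpi^{q^N}$ if $J\leq N-2$. So
\begin{equation}\label{Eq:Filtration}
W(q^N)\geq\sum_{J=2}^{N-2}\dim\bigl(\text{image of }\partial\mathcal W^J\text{ in }\cO_{fN}\bigr),
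\end{equation}
where $\partial$ depends on $J$.

\smallskip\noindent\emph{Step 2: the derivative.}
By \eqref{Eq:E}, the unit $C_J=c_J/\prod_{l\leq J}(\theta_l-Z)$ is killed by $\partial$. By \eqref{Eq:psi}, $\partial\psi_l=-(\psi_l-\psi_l^q)/(\theta_l-Z)$. Thus $\partial F^{[J]}=-F^{[J]}\sum_l\psi_l^{q-1}/(\theta_l-Z)$, and \eqref{Eq:psiF} gives
\begin{equation}\label{Eq:Derivative}
\partial F^{[J]}=-c_J\sum_{l=0}^J\frac{\psi_l^{q-2}}{\theta_l-Z}\prod_{i<l}\psi_i^{q-1}\prod_{l<i\leq J}\frac{1-\psi_i^{q-1}}{\theta_i-Z}.
\end{equation}
Put $\mathsf n_l(T)=\prod_{j<l}(T-\theta_j)$. By \eqref{Eq:gamma}, $\psi_l=\sum_i\mathsf n_l(\theta_i)\gamma_{J,i}x^{q^i}$. Let $\mathsf y=(y_0\cdots y_J)^{p-1}$ and $\nabla_T=\sum_l\mathsf n_l(T)\,\partial/\partial y_l$. The part of \eqref{Eq:Derivative} of highest degree in the $\psi_l$ is
\[
\pm C_J\,(\nabla_Z\mathsf y)(\psi)\prod_{h=1}^{f-1}\mathsf y(\psi)^{p^h}.
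\]

With $m=(p-1)(J+1)-1$, define
\[
\mathsf m_J(T_0,\dots,T_m)=\nabla_{T_0}\cdots\nabla_{T_m}\mathsf y .
\]
This vanishes when $p$ of the variables coincide, because $\nabla_T^p=0$. Modulo $(y_0^p,\dots,y_J^p)$, the monomial $\mathsf y$ is invariant under unitriangular substitutions. So $\mathsf m_J$ does not change if each $\mathsf n_l$ is replaced by any monic polynomial of degree $l$. It follows that $\mathsf m_J$ is invariant under a common translation of its variables. It also follows that, up to sign, $\mathsf m_J$ is the monomial symmetric polynomial in which each of the exponents $0,\dots,J$ occurs $p-1$ times.

Let $M=\sum_{h<f}p^hM_h$, where $M_0=q^{i_1}+\cdots+q^{i_m}$ and each other $M_h$ is a sum of $m+1$ powers of $q$. We require that no power occur $p$ times in any one $M_h$. The base $q$ digit sum of $M$ is $(q-1)(J+1)-1$, so $\beta_{M+1}\in\mathcal W^J$. Its base $p$ digit sum is $f(m+1)-1$. This is the number of factors $\psi_l^{p^h}$ in a monomial of highest degree in \eqref{Eq:Derivative}, and the other monomials have fewer factors. Only the highest part can thus contribute to $x^M$, and it does so without carries. Up to a factor in $\F_p^\times$,
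\begin{equation}\label{Eq:Coefficient}
\partial\beta_{M+1}=C_J\,\mathsf m_J(Z,\theta_{i_1},\dots,\theta_{i_m})\,\gamma_{J,i_1}\cdots\gamma_{J,i_m}\prod_{h=1}^{f-1}v_h^{p^h},
\end{equation}
where $v_h=\mathsf m_J(\theta_{j_0},\dots,\theta_{j_m})\gamma_{J,j_0}\cdots\gamma_{J,j_m}$ if $M_h=\sum_lq^{j_l}$.

Call a polynomial in $Z$ \emph{exact} if it is killed by $\partial^{p-1}$. We have $\partial^p=0$ and $\gamma_{J,i}=(\theta_i-Z)\gamma_{J+1,i}$, where $\gamma_{J+1,i}$ is nonzero and killed by $\partial$. Tuples of distinct $\theta_i$ are Zariski dense, so we can choose all $v_h\neq0$. By density again, \eqref{Eq:Coefficient} shows for every $J$ that
\begin{equation}\label{Eq:Exact}
\mathsf m_J(Z,T_1,\dots,T_m)\prod_{i=1}^m(T_i-Z)\quad\text{is exact.}
\end{equation}

From now on we work in $\cO_{fN}$, with $2\leq J\leq N-2$. Put $\mu=f(J+1)$, and let $\mathcal D$ be the coefficient space of
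\begin{equation}\label{Eq:D}
\mathsf m_J(Z,T_1,\dots,T_m)\prod_{i=1}^m\Pi_\mu(T_i).
\end{equation}
We may replace $\Pi_\mu$ by $\Phi_J$ here. The function then has simple poles and vanishes at infinity in each $T_i$, so its multiple residues span $\mathcal D$. In the same way the possible $v_h$ span $V_\mu^{m+1}$. Hence \eqref{Eq:Coefficient} gives
\begin{equation}\label{Eq:Contain}
\partial\mathcal W^J\supset C_J\,\mathcal D\prod_{h=1}^{f-1}V_{\mu+h}^{m+1}.
\end{equation}

\smallskip\noindent\emph{Step 3: polynomial multipliers.}
Put $m'=m-p+1=(p-1)J-1$. Let $\mathcal D'=\mathcal D$ if $f=1$, and $\mathcal D'=\mathcal DV_{\mu+f}$ if $f>1$. We claim that
\begin{equation}\label{Eq:Claim}
\mathcal D'\supset k[Z^p]_{<J}\,V_{\mu+f}^{m'}.
\end{equation}
Let $\mathbb K$ be an algebraically closed field of infinite transcendence degree over $k(T_1,\dots,T_{m'})$. Let $\mathcal P$ be the space of exact $P\in\mathbb K[Z]$ of degree at most $pJ-2$ for which
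\[
P(Z)\prod_{i\leq m'}\Pi_{\mu+f}(T_i)\in\mathbb K\otimes\mathcal D'.
\]
The exact polynomials of degree at most $pJ-2$ form a space of dimension $m'+1$, which contains $1,Z^p,\dots,Z^{p(J-1)}$. So it suffices to show $\dim\mathcal P\geq m'+1$. Note that $\Pi_\mu(T)$ is a $k(T)^\times$-multiple of $(T-Z)\Pi_{\mu+f}(T)$.

Take the leading coefficient of \eqref{Eq:D} at infinity in its last $p-1$ variables. Together with \eqref{Eq:Exact}, this shows that
\[
P_0=\mathsf m_{J-1}(Z,T_1,\dots,T_{m'})\prod_{i\leq m'}(T_i-Z)
\]
lies in $\mathcal P$. It is nonzero and vanishes at $T_1,\dots,T_{m'}$. By symmetry it remains to find $P\in\mathcal P$ that vanishes at $T_1,\dots,T_{m'-1}$ but not at $T_{m'}$.

If $f>1$, let $P$ be the leading coefficient of $P_0$ as a polynomial in $T_{m'}$. Then $P\prod_{i<m'}\Pi_{\mu+f}(T_i)$ lies in $\mathbb K\otimes\mathcal D$, so $P\in\mathcal P$. As $P$ does not involve $T_{m'}$, it has the required property.

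If $f=1$, let $\sigma=T_{m'}^{1/p}$. Substitute $\sigma+\eta y_1,\dots,\sigma+\eta y_p$ for the last $p$ variables of \eqref{Eq:D}, where $y_1,\dots,y_p\in\mathbb K$ are new independent elements and $\eta$ is a variable. Let $\mathsf m'(Z,T_1,\dots,T_{m'-1},\sigma)$ be the lowest nonzero coefficient of $\mathsf m_J$ in $\eta$. The corresponding coefficient of \eqref{Eq:D} is $\mathsf m'\,\Pi_\mu(\sigma)^p\prod_{i<m'}\Pi_\mu(T_i)$, and $\Pi_\mu(\sigma)^p=\Pi_{\mu+1}(T_{m'})$.

The polynomial $P=\mathsf m'\prod_{i<m'}(T_i-Z)$ has degree at most $J+m'-1=pJ-2$. It is exact because $(\sigma-Z)^pP$ is exact, by \eqref{Eq:Exact}. So $P\in\mathcal P$. By translation invariance, the value of $\mathsf m'$ at $Z=\sigma^p$ is
\[
\mathsf m'(\sigma^p-\sigma,T_1-\sigma,\dots,T_{m'-1}-\sigma,0).
\]
This is nonzero, since $\mathsf m'(\,\cdot\,,0)\neq0$ and its arguments are algebraically independent over $k(y_1,\dots,y_p)$. This proves \eqref{Eq:Claim}.

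Finally, $V_{\mu+f}\subset V_{\mu+f-1}^p$ and $m+1=m'+p$. So \eqref{Eq:Contain} and \eqref{Eq:Claim} give $\partial\mathcal W^J\supset C_Jk[X^{p^{\mu+1}}]_{<J}\bV_{\mu+1}^{m'\one}$. By \eqref{Eq:Shift}, this space has dimension at least $R_{f(N-2-J)}(J,m'\one)$. Now apply \eqref{Eq:Filtration} and Proposition~\ref{Prop:Estimate}, whose lower bound used only terms with $J\asymp N$.
\end{proof}

\section{The main results and applications}\label{Sec:Main}

\subsection{The linear independence criterion}

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
By Proposition~\ref{Prop:Cancel}(1) it suffices to exclude a nontrivial $k$-linear relation. Discard the words with coefficient zero. Order the remaining indices lexicographically, reading from the right, and let $\fw_i$ have the smallest one.

Suppose that $\mathfrak v_i$ is not empty, with last letter $(n,Q)$. Apply Proposition~\ref{Prop:Cancel}(2), followed by a linear form on $\mathcal H_n$ that does not vanish at $[Q]_n$. This keeps the words whose index ends in $n$, removes their last letters, and gives a relation among the shortened words. The word coming from $\fw_i$ still has nonzero coefficient and the smallest index.

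Repeat this until $\mathfrak v_i$ has been removed. By hypothesis (2), only $\fu_i$ is then left. Indeed, if $\fu_i$ has one letter, any other remaining index of the same weight would be smaller. If $\fu_i$ is empty, we use that the indices are distinct. Hence $\sL_{\fu_i}(\theta)=0$, contrary to (1).
\end{proof}

\subsection{A linearly independent family}
For $P\in k[X]$, define $P^\flat\in\mathcal R$ by the substitution $\theta\mapsto t$, $X\mapsto\theta$. Then $(P^\flat)^{(d)}(\theta)=P(\theta_d)$ and $\|P^\flat\|=q^{\deg P}$. For $\epsilon\in G$ choose $\omega_\epsilon\in\overline{\F}_q$ with $\omega_\epsilon^{q-1}=\epsilon$ and $\omega_1=1$. The $\omega_\epsilon$ are linearly independent over $\F_q$, being eigenvectors of Frobenius with distinct eigenvalues.

By \eqref{Eq:Value} and Lemma~\ref{Lem:Expansion}, the word with letters $(s_i,\omega_{\epsilon_i}z_{s_i}^\flat)$ has the value
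\begin{equation}\label{Eq:Zeta}
\tilde\pi^{-w}\omega_{\epsilon_1}\cdots\omega_{\epsilon_r}\,\zeta_A(\fs;\boldsymbol\epsilon).
\end{equation}
If its last two letters are $(a,z_a^\flat)(s,z_s^\flat)$ with $(q-1)\mid s$, we may replace them by $(a+s,(z_a\bar z_s)^\flat)$ without changing the value. All these words satisfy the convergence condition, by \eqref{Eq:Degrees}.

\begin{lem}\label{Lem:Blocks}
If $(q-1)\mid n$, then $[z_n^\flat]_n=0$. For every $n$ there is a set $\mathcal S_n$ of $W(\lfloor n/2\rfloor)$ positive multiples $s<n/2$ of $q-1$ such that the classes
\[
[\omega_\epsilon z_n^\flat]_n\quad((n,\epsilon)\text{ not even}),\qquad[(z_{n-s}\bar z_s)^\flat]_n\quad(s\in\mathcal S_n)
\]
are linearly independent.
\end{lem}

\begin{proof}
Let $(q-1)\mid n$. Since $\beta_n\in\varpi^n\cO$, we can write $\bar z_n=(\theta-X)^ng$ with $g\in k[X]$. The identity $S_d(n)=S_{<d+1}(n)-S_{<d}(n)$ gives $z_n=g(X^q)-(\theta-X)^ng(X)$. This proves the first assertion.

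For $P\in k[X]$, considered in weight $n$, put
\[
\reg P=\sum_{d\geq0}P_{[d]}\in\cO/(k+\varpi^n\cO).
\]
The sum is finite, since $P_{[d]}\in k[[\varpi^{q^d}]]$. If $P=g(X^q)-(\theta-X)^ng(X)$, then \eqref{Eq:E} gives $P_{[d]}=v_{d+1}-v_d$ with $v_d=u_d^n(\theta-X_d)^ng(X_d)$. So $\reg P=0$ for such $P$.

By Lemma~\ref{Lem:Expansion}, $\reg z_n=0$. Let $n'=\lfloor n/2\rfloor$, and let $s<n'$ be a multiple of $q-1$. The same lemma shows that $\reg(z_{n-s}\bar z_s)$ is congruent, modulo $k+\varpi^{n'}\cO$, to $\beta_s$ plus a combination of the $\beta_{s'}$ with $s'>s$. Thus we can choose $W(n')$ values of $s$ for which these elements are linearly independent. Let $\mathcal S_n$ be this set.

A relation among the classes in the lemma reads
\[
\sum_\epsilon\omega_\epsilon P_\epsilon^\flat=g^{(1)}-(t-\theta)^ng,\qquad g\in\mathcal R.
\]
Clear denominators and compare powers of $t$ from the top down. This shows that $g=\sum\omega_\epsilon g_\epsilon^\flat$ with $g_\epsilon\in k[X]$, and hence
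\[
P_\epsilon=\epsilon g_\epsilon(X^q)-(\theta-X)^ng_\epsilon(X).
\]
Applying $\reg$ to $P_1$ shows that the coefficients of the $z_{n-s}\bar z_s$ vanish.

It remains to treat $P_\epsilon=a z_n$, with $a\in k$ and $(n,\epsilon)$ not even. If $\deg g_\epsilon\geq n/(q-1)$, the right side has degree $q\deg g_\epsilon$. Indeed, in the case of equality its leading coefficient is multiplied by $\epsilon-1\neq0$. This contradicts \eqref{Eq:Degrees}, so $\deg g_\epsilon<n/(q-1)$. The sequence $\epsilon^d(\theta-\theta_d)^ng_\epsilon(\theta_d)/L_d^n$ then tends to $0$ in $k_\infty$. It starts at $0$ and has differences $a\epsilon^dS_d(n)$. Thus $a\zeta_A(n;\epsilon)=0$. Since $|\zeta_A(n;\epsilon)-1|_\infty<1$, we get $a=0$.
\end{proof}

A \emph{block} is either a single pair $(n,\epsilon)$ that is not even, or two consecutive pairs $(n-s,1),(s,1)$ with $s\in\mathcal S_n$. Let $\mathcal B_w$ be the set of $(\fs;\boldsymbol\epsilon)$ of weight $w$ that are concatenations of blocks, possibly preceded by one even pair. Reading from the right shows that this decomposition is unique.

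\begin{thm}\label{Thm:Family}
The values $\zeta_A(\fs;\boldsymbol\epsilon)$ with $(\fs;\boldsymbol\epsilon)\in\mathcal B_w$ are linearly independent over $\ok$.
\end{thm}

\begin{proof}
By Proposition~\ref{Prop:Cancel}(1), it suffices to prove that the numbers \eqref{Eq:Zeta} are independent over $k$. We use induction on $w$, the case $w=0$ being trivial. Since $\zeta_A(w)\neq0$, a nontrivial relation involves an element that ends in a block. Represent each final block by the single letter given in Lemma~\ref{Lem:Blocks}, and let $n$ be the least weight of a final block that occurs.

Apply Proposition~\ref{Prop:Cancel}(2). The even pair $(w,1)$, if present, contributes zero. By Lemma~\ref{Lem:Blocks}, each final block of weight $n$ yields a relation among the values of the elements of $\mathcal B_{w-n}$ that precede it, with the same coefficients. This contradicts the induction hypothesis.
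\end{proof}

\subsection{Dimensions}

\begin{proof}[Proof of Theorem~\ref{Thm:Dimension}]
\emph{Lower bounds.} By Theorem~\ref{Thm:Family}, it suffices to count elements of depth $r$ in $\mathcal B_w$. Proposition~\ref{Prop:LowerTwo} gives $|\mathcal S_n|\gg\Lambda(n)$ for large $n$.

Let $q>2$. There are $\mathcal N_w^r(G)$ elements without a block of length two. We obtain $\gg w^{r-2}\Lambda(w)$ more by taking $r-2$ blocks of length one and weight at most $w/(2r)$, followed by a block of length two.

Let $q=2$. Take $\lfloor r/2\rfloor$ blocks of length two, preceded by one pair if $r$ is odd, with all these parts of weight at least $w/(2r)$. This gives $\gg w^{\lfloor(r-1)/2\rfloor}\Lambda(w)^{\lfloor r/2\rfloor}$ elements.

\smallskip\noindent\emph{Upper bounds.} Let $U_{n,j}$ be the span of the sequences $d\mapsto\epsilon^dP(\theta_d)/L_d^n$ with $\epsilon\in G$. Here $P$ runs over the products of total weight $n$ of $j$ polynomials $z_s$ or $\bar z_s$, at least one of them a $z_s$. For $n\leq w$, Proposition~\ref{Prop:UpperTwo} and \eqref{Eq:Degrees} give
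\[
\dim U_{n,1}\ll1,\qquad\dim U_{n,2}\ll\Lambda(w),\qquad\dim U_{n,j}\ll w .
\]

Write $\zeta_A(\fs;\boldsymbol\epsilon)=\sum_{d_1>\cdots>d_r}\prod_i\epsilon_i^{d_i}S_{d_i}(s_i)$. Whenever a factor in a position $i\geq2$ is a single power sum $S_{d_i}(s)$ with $(q-1)\mid s$ and trivial sign, sum over $d_i$. This replaces it by
\[
S_{<d_{i-1}}(s)-S_{<d_{i+1}}(s)-S_{d_{i+1}}(s),
\]
with only the first term if $i$ is the last position. Merge each term with the neighboring factor, and repeat.

In the end, $\zeta_A(\fs;\boldsymbol\epsilon)$ is a linear combination of sums $\sum_{d_1>\cdots>d_h}\prod_ix_i(d_i)$, where $x_i\in U_{n_i,j_i}$, $\sum n_i=w$ and $\sum j_i=r$. Moreover, each $x_i$ with $i\geq2$ and $j_i=1$ comes from a pair that is not even. The sums of a given shape $(j_1,\dots,j_h)$ span a space of dimension
\begin{equation}\label{Eq:Shape}
\ll w^{-1}\prod_i\varkappa_{j_i},\qquad\varkappa_1=w,\quad\varkappa_2=w\Lambda(w),\quad\varkappa_j=w^2\ \ (j\geq3).
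\end{equation}

Let $q>2$. The shape $(1,\dots,1)$ contributes at most $\mathcal N_w^r(G)$. For $j\geq2$ we have $\varkappa_j\ll w^{j-1}\Lambda(w)\ll w^j$. So every other shape contributes $\ll w^{r-2}\Lambda(w)$.

Let $q=2$. All pairs are even, so only $j_1$ can equal $1$. We have $\varkappa_j\ll\varkappa_2^{j/2}$ for even $j$, and $\varkappa_j\ll\varkappa_2^{(j-1)/2}w/\Lambda(w)$ for odd $j\geq3$. If no $j_i$ is odd, the product in \eqref{Eq:Shape} is $\ll\varkappa_2^{r/2}$. If $o\geq1$ of them are odd, it is
\[
\ll\varkappa_2^{(r-o)/2}\,w\,(w/\Lambda(w))^{o-1}.
\]
By \eqref{Eq:AMGM}, $\Lambda(w)^2\gg w$. The product is therefore $\ll\varkappa_2^{r/2}$ for even $r$, and $\ll w\varkappa_2^{(r-1)/2}$ for odd $r$. This is the required bound.

Finally, the spaces of depth less than $r$ have dimension $O(w^{r-2})$. For $q=2$ they satisfy the smaller bounds just proved. So adding them does not change either estimate.
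\end{proof}

\begin{eg}
For $q=2$, where Theorem~\ref{Thm:Known} gives nothing, the dimensions of $\cZ_w^2$, $\cZ_w^3$ and $\cZ_w^4$ have the orders
\[
w^\delta\log w,\qquad w^{1+\delta}\log w,\qquad w^{1+2\delta}(\log w)^2,
\]
with $\delta=\log_2\frac{1+\sqrt5}2$. For $q=4$, $8$ and $16$, the dimension of $\cZ_w^2$ exceeds Chang's bound by quantities of order $w^\delta\sqrt{\log w}$, $w^\delta$ and $w^\delta/\sqrt{\log w}$ respectively, with the same $\delta$.
\end{eg}

\begin{rem}
Theorem~\ref{Thm:Dimension} determines the two quantities up to constant factors. We do not obtain a closed formula for $\dim_k\cZ_w^r$, and we do not know whether the ratios in that theorem converge as $w\to\infty$.
\end{rem}

\end{document}
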